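\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=0.9in,height=8.8in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Refraction strategies for an arbitrary L\'evy process:\\[2pt]
explicit solution and a sharp criterion for optimality}
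\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the discounted control of a L\'evy process whose drift can be lowered at a bounded rate. A refraction strategy is shown to be optimal for every L\'evy process and every convex running cost, as soon as one strategy has an integrable cost. This removes the moment, growth, well-posedness and smoothness hypotheses of Noba, P\'erez and Yamazaki \cite{NPY}; the last of these is shown to fail in general. The threshold and the value function are given in terms of Wiener--Hopf factors. We also go beyond convex costs: under an integrability condition, refraction is optimal for every unit cost of control if and only if an explicit average of the running cost is convex.\\
\noindent{\small\textbf{MSC codes}: 60G51, 93E20, 90B05}
\end{abstract}

\section{Introduction}

In many storage and cash management models, the state can be adjusted only at a limited speed. The natural policy is then to act at full speed above a threshold and to do nothing below it. This is a \emph{refraction strategy}. For Brownian motion, problems of this type go back to \cite{BSW}. For L\'evy processes with one-sided jumps, Kyprianou and Loeffen \cite{KL} constructed the controlled process and expressed its resolvent through scale functions. Their formulas led to optimality results such as \cite{HPY,KLP}.

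Less is known when there are jumps in both directions. Noba \cite{Noba} treated a dividend problem with capital injections. The work closest to ours is that of Noba, P\'erez and Yamazaki \cite{NPY}, who extended \cite{HPY} to two-sided jumps. Given a L\'evy process $X$, they minimize the expectation of $\int_0^\infty e^{-qt}(f(X_t-L_t)+\beta l_t)\diff t$ over controls $L_t=\int_0^tl_s\diff s$ with $0\le l\le\alpha$. Their main result \cite[Theorem 4.7]{NPY} gives the optimality of a refraction strategy under four hypotheses:
\begin{itemize}
\item[(a)] $X$ has a two-sided exponential moment;
\item[(b)] $f$ is convex, continuously differentiable and of polynomial growth;
\item[(c)] the equation of the refracted process has a unique strong solution;
\item[(d)] if $X$ has unbounded variation, the candidate value function is of class $C^2$.
\end{itemize}
In the unbounded variation case they verify (d) only when the upward or the downward jumps have finite activity, and (c) is known in that situation or when there is a Gaussian part. This leaves out, for instance, normal inverse Gaussian processes and CGMY processes of unbounded variation.

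In this paper we solve the problem without any of these hypotheses. Let $W$ be the sum of two independent variables: the supremum of $X_t-\alpha t$ and the infimum of $X_t$, each taken up to an exponential time of rate $q$. Put $F(y)=\E[f(y+W)]$. Our results are as follows.
\begin{enumerate}
\item Hypothesis (c) holds for every L\'evy process (Theorem \ref{thm:sde}). Started from its threshold $b$, the refracted process has the law of $b+W$ at the exponential time (Theorem \ref{thm:law}).
\item If $F$ is convex, a refraction strategy is optimal. Any minimizer of $F(b)-q\beta b$ is an optimal threshold, and the value function is explicit (Theorem \ref{thm:main}). This covers every convex $f$ for which some strategy has an integrable cost.
\item Conversely, if refraction is optimal for every $\beta$, then $F$ is convex (Theorem \ref{thm:converse}). The function $f$ itself may have many local minima (Example \ref{ex:nonconvex}).
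\item Hypothesis (d) can fail while (a)--(c) hold (Example \ref{ex:notC2}). Hence the general case cannot be reached by checking the hypotheses of \cite{NPY}.
\end{enumerate}

Several ingredients have precedents. The characterization of the threshold by the function $\rho$ of Section \ref{sec:candidate} is due to \cite{HPY,NPY}; see \cite{NY} for singular control. Wiener--Hopf formulas for refracted processes were found by Wu and Zhou \cite{WZ,ZW} for jump diffusions whose jumps have rational Laplace transforms. In \cite{WZ} they conjectured that their occupation identity holds in general (see Remark \ref{rem:WZ}). The idea of combining the factors of two different motions appears in Kemperman's study of oscillating random walks \cite{Kem}, and the use of Liouville's theorem is classical in this subject; see, e.g., \cite{Kuz}. In singular control, Mordecki, Muler and Oli\'u \cite{MMO} give a sufficient condition for barrier optimality in terms of an average of $f'$ over the infimum, which is similar in spirit to our condition on $F$. Our verification rests on the fact that a certain Wiener--Hopf kernel is bounded by one. We obtain this bound by coupling.

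Section \ref{sec:problem} states the problem, and Section \ref{sec:refracted} constructs the refracted process and describes its law. Section \ref{sec:main} contains the optimality results and examples. Theorems \ref{thm:law} and \ref{thm:converse} are proved in Sections \ref{sec:law} and \ref{sec:converse}, and two integrability lemmas in the appendix.

\section{The problem}\label{sec:problem}

Let $X=(X_t)_{t\ge0}$ be any real-valued L\'evy process; monotone, compound Poisson and deterministic processes are allowed. Under $\bP_x$ it starts from $x$, and $\bP=\bP_0$. Its characteristic exponent is defined by $\E[e^{i\lambda X_t}]=e^{-t\Psi(\lambda)}$, and its generator is denoted by $\cL$. If $X$ has bounded variation, $\delta$ denotes its drift, so that $X_t-X_0-\delta t$ is the sum of the jumps up to time $t$. We fix $q>0$, $\alpha>0$ and $\beta\in\R$, put
\[
Y_t:=X_t-\alpha t,
\]
and let $\ee$ be an independent exponential time of rate $q$.

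A strategy $\pi\in\cA$ is a $[0,\alpha]$-valued process $l^\pi$ that is progressively measurable for the completed natural filtration of $X$. We set $L^\pi_t:=\int_0^tl^\pi_s\diff s$ and $U^\pi:=X-L^\pi$, so that $Y\le U^\pi\le X$. The cost of $\pi$ is
\[
v_\pi(x):=J_\pi(x)+\beta u_\pi(x),
\]
where
\[
J_\pi(x):=\E_x\Big[\int_0^\infty e^{-qt}f(U^\pi_t)\diff t\Big]=\frac{\E_x[f(U^\pi_\ee)]}{q},\qquad
u_\pi(x):=\E_x\Big[\int_0^\infty e^{-qt}l^\pi_t\diff t\Big]=\E_x[L^\pi_\ee].
\]
The value function is $v:=\inf_{\pi\in\cA}v_\pi$, and $\pi$ is \emph{optimal} if $v_\pi=v$ on $\R$.

We measure the size of $f$ by
\[
\omega(y):=1+\sup_{y\wedge0\le z\le y\vee0}|f(z)|,\qquad \omega_+(y):=\omega(y\vee0),\qquad\omega_-(y):=\omega(y\wedge0).
\]
Thus $\omega_+$ is non-decreasing, $\omega_-$ is non-increasing, and $\omega=\omega_+\vee\omega_-$. The following is our only standing assumption.

\begin{assumption}\label{ass}
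The function $f:\R\to\R$ is continuous, and at least one of the following holds.
\begin{itemize}
\item[(C)] $f$ is convex and $\E\big[|f(Y_\ee\vee0)|+|f(X_\ee\wedge0)|\big]<\infty$.
\item[(I)] $\E_x[\omega_+(X_\ee)+\omega_-(Y_\ee)]<\infty$ for all $x\in\R$.
\end{itemize}
\end{assumption}

Condition (I) holds if $|f(y)|\le C(1+|y|^p)$ and $\E[|X_1|^p]<\infty$ for some $p\ge0$. Condition (C) allows the uncontrolled process to have infinite cost. The next lemma, proved in Appendix \ref{app}, shows that (C) cannot be weakened for convex costs.

\begin{lemma}\label{lem:wellposed}
\begin{enumerate}
\item Under Assumption \ref{ass}, $v_\pi(x)$ is well defined in $(-\infty,\infty]$ for all $\pi$ and $x$. It is finite if and only if $\E_x[\omega(U^\pi_\ee)]<\infty$.
\item If $f$ is any convex function and $\E_x[|f(U^\pi_\ee)|]<\infty$ for some $\pi$ and $x$, then \textup{(C)} holds.
\end{enumerate}
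\end{lemma}

We write $C_b^\infty$ for the smooth functions that are bounded together with each derivative. The letter $C$ denotes finite constants that may change from line to line. For $g\in C_b^\infty$, $\pi\in\cA$ and $T>0$, It\^o's formula gives
\begin{equation}\label{dynkin}
e^{-qT}\E_x[g(U^\pi_T)]-g(x)=\E_x\Big[\int_0^Te^{-qt}\big((\cL-q)g(U^\pi_t)-l^\pi_tg'(U^\pi_t)\big)\diff t\Big].
\end{equation}

\section{Refracted L\'evy processes}\label{sec:refracted}

We first define refraction path by path, leaving the rate at the threshold unspecified. The argument is the usual one for monotone differential inclusions \cite{Bre}; its uniqueness part also appears in \cite{KL}.

\begin{lemma}\label{lem:path}
Let $\xi:[0,\infty)\to\R$ be c\`adl\`ag and let $b\in\R$. There is exactly one function $L_t=\int_0^tl_s\diff s$ with $0\le l\le\alpha$ such that, for a.e.\ $t$,
\begin{equation}\label{inclusion}
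l_t=\alpha\ \text{ if }\ \xi_t-L_t>b,\qquad l_t=0\ \text{ if }\ \xi_t-L_t<b.
\end{equation}
The value $L_t$ is a measurable function of $(\xi_s)_{s\le t}$. If $\widetilde L$ corresponds to $\xi+\eps$ with $\eps\ge0$, then $0\le\widetilde L-L\le\eps$.
\end{lemma}

\begin{proof}
Let $h_n(y):=\alpha\min\{n(y-b)^+,1\}$, and solve $L^n_t=\int_0^th_n(\xi_s-L^n_s)\diff s$ by Picard iteration. The functions $L^n$ are non-decreasing and $\alpha$-Lipschitz. Let $L$ be a locally uniform limit along a subsequence. Suppose that $\xi$ is continuous at $t$ and $\xi_t-L_t>b$. Then $\xi-L^n>b+1/n$ on a fixed neighborhood of $t$ for large $n$ in the subsequence, so $L$ has slope $\alpha$ there. In the same way, $L$ is constant near $t$ if $\xi_t-L_t<b$. Hence \eqref{inclusion} holds.

Let $L$ and $\widetilde L$ be any solutions for $\xi$ and $\xi+\eps$, and put $D:=\eps-\widetilde L+L$. If $D_t>0$, then $\xi_t+\eps-\widetilde L_t>b$ or $\xi_t-L_t<b$. Thus $D'\le0$ a.e.\ on $\{D>0\}$, and likewise $D'\ge0$ a.e.\ on $\{D<0\}$. So $|D|$ is non-increasing, and $0\le D\le\eps$ by continuity. The case $\eps=0$ gives uniqueness. Consequently the whole sequence $L^n$ converges, which gives measurability.
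\end{proof}

Applying the lemma to $\xi=X$ defines the \emph{refraction strategy} $\pi^b\in\cA$; for the density we take $\limsup_nn(L_t-L_{(t-1/n)^+})$. We write $l^b,L^b,U^b,v_b,J_b,u_b$ for the associated objects. By uniqueness, $U^b_{t+\cdot}$ is the refracted path of $U^b_t+X_{t+\cdot}-X_t$, so $U^b$ is a Markov process. We also put $l^{+\infty}\equiv0$ and $l^{-\infty}\equiv\alpha$.

Lowering the threshold has the same effect on $L$ as raising the path. Hence $b\mapsto U^b_t$ is non-decreasing and $1$-Lipschitz on $\R$. It equals $X_t$ for all large $b$, and $Y_t$ for all large $-b$.

We next recall the Wiener--Hopf factorization \cite[Section 45]{Sato}. For a L\'evy process $\xi$ started at $0$, let $S_\xi$ and $I_\xi$ have the laws of $\sup_{t\le\ee}\xi_t$ and $\inf_{t\le\ee}\xi_t$. Let $\phi_\xi$, $\phi^+_\xi$ and $\phi^-_\xi$ be the characteristic functions of $\xi_\ee$, $S_\xi$ and $I_\xi$. Then
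\begin{equation}\label{WH}
\phi_\xi=\phi_\xi^+\phi_\xi^-,\qquad
\phi^\pm_\xi(\lambda)=\exp\Big(\int_{\pm y>0}(e^{i\lambda y}-1)N_\xi(\diff y)\Big),
\end{equation}
where $N_\xi(\diff y):=\int_0^\infty t^{-1}e^{-qt}\bP(\xi_t\in\diff y)\diff t$ on $\R\setminus\{0\}$, and $\int(1\wedge|y|)N_\xi(\diff y)<\infty$. We take $S_X,I_X,S_Y,I_Y$ independent and define
\[
W:=S_Y+I_X,\qquad Z:=S_X+I_Y,\qquad \cT g(y):=\E[g(y+W)].
\]

The following theorem is the basis of the paper. Its proof is given in Section \ref{sec:law}. Throughout, $\int_b^x=-\int_x^b$ when $x<b$.

\begin{theorem}\label{thm:law}
For every L\'evy process $X$ and all $b,x\in\R$, the following hold.
\begin{enumerate}
\item $u_b(x)=\frac\alpha q\,\bP(x+Z>b)$.
\item The measure $\frac\alpha q\,\bP(Z\in\diff z)$ has a density $k$ that satisfies
\begin{equation}\label{kbound}
0\le k(z)\le\min\{\bP(S_X\ge z),\,\bP(I_Y\le z)\}\le1,\qquad z\in\R.
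\end{equation}
\item Let $K_\pm g(y):=\int_{\pm z>0}g(y+z)k(z)\diff z$ and $\cP g(y):=\E[g(y+X_\ee)]$. For $g\in C_b^\infty$,
\begin{equation}\label{operators}
\cP g=\cT g+K_+(\cT g)',\qquad (K_++K_-)g=\frac\alpha q\,\cP(g-K_-g').
\end{equation}
\item For $g\in C_b^\infty$,
\begin{equation}\label{resolvent}
\E_x[g(U^b_\ee)]=\cT g(x)-\int_b^x(\cT g)'(y)k(y-x)\diff y.
\end{equation}
In particular, under $\bP_b$ the variable $U^b_\ee$ has the law of $b+W$.
\end{enumerate}
\end{theorem}

We now identify $\pi^b$ with the strategy used in \cite{Noba,NPY}. Following those papers, we speak of \emph{Case 2} when $X$ has bounded variation and $\delta\in[0,\alpha]$, and of \emph{Case 1} otherwise. Let $h^b:=\alpha1_{(b,\infty)}$ in Case 1 and $h^b:=\alpha1_{(b,\infty)}+\delta1_{\{b\}}$ in Case 2.

\begin{theorem}\label{thm:sde}
For every L\'evy process $X$, every starting point and every $b\in\R$, the process $U^b$ is the unique strong solution of
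\[
U_t=X_t-\int_0^th^b(U_s)\diff s,\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
Any solution satisfies \eqref{inclusion}, so there is at most one. It remains to show that, almost surely, $l^b_t=h^b(b)$ for a.e.\ $t$ in $E:=\{t:U^b_t=b\}$.

Suppose that $X$ has bounded variation. A pure jump function of bounded variation has derivative zero a.e., so $(U^b)'=\delta-l^b$ a.e. This derivative vanishes at every non-isolated point of $E$ where it exists. Hence $l^b=\delta$ a.e.\ on $E$. This is the claim in Case 2, and in Case 1 it forces $E$ to be a null set.

Suppose that $X$ has unbounded variation. Then so does $Y$, and $\int_0^1t^{-1}\bP(Y_t>0)\diff t=\infty$ by Rogozin's theorem \cite[Theorem 6.5]{Kyp}. By \eqref{WH}, $W$ is infinitely divisible with infinite L\'evy measure. Such a law has no atoms \cite[Theorem 27.4]{Sato}. Theorem \ref{thm:law}(4) now gives $\bP_b(U^b_s=b)=0$ for a.e.\ $s$. By the Markov property, the Lebesgue measure $|E|$ satisfies
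\[
\E_x[|E|^2]=2\int_0^\infty\!\!\int_0^\infty\bP_x(U^b_t=b)\,\bP_b(U^b_s=b)\,\diff s\,\diff t=0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:WZ}
In Case 1, Theorem \ref{thm:law}(1) becomes $\bP_x(U^b_\ee>b)=\bP(x+S_X+I_Y>b)$. This is the occupation identity that Wu and Zhou \cite{WZ} obtained in transform form for their jump diffusions and conjectured in general. In Case 2, the term $\frac\delta\alpha\bP_x(U^b_\ee=b)$ has to be added on the left. They also allow the drift to be raised above the threshold, a situation that we do not treat.
\end{remark}

\section{The main result}\label{sec:main}

\subsection{Candidate threshold}\label{sec:candidate}

Our limiting arguments will use the dominating functions $\Lambda_c:=\Lambda^+_c+\Lambda^-_c$, $c\ge0$, where
\[
\Lambda_c^+(y):=\E[\omega_+(y+c+S_Y)],\qquad\Lambda^-_c(y):=\E[\omega_-(y-c+I_X)].
\]
The first is non-decreasing and the second is non-increasing. Since both $0$ and $W$ lie in $[I_X,S_Y]$,
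\begin{equation}\label{dom}
\sup_{|z|\le c}\omega(y+z)\le\Lambda_c(y),\qquad\E\Big[\sup_{|z|\le c}\omega(y+z+W)\Big]\le\Lambda_c(y).
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:Lambda}
Each $\Lambda_c$ is finite, and hence locally bounded. If $v_\pi(x)<\infty$, then for all $c,T\ge0$,
\[
\sup_{t\le T}\E_x[\Lambda_c(U^\pi_t)]<\infty,\qquad\text{and}\qquad\liminf_{t\to\infty}e^{-qt}\E_x[\Lambda_0(U^\pi_t)]=0.
\]
\end{lemma}

It follows that the \emph{averaged cost}
\[
F(y):=\E[f(y+S_Y+I_X)],\qquad y\in\R,
\]
is finite and continuous. It is convex if $f$ is. Whenever $F$ is convex, we let $F'_+$ be its right derivative and define
\begin{equation}\label{bstar}
\rho(b):=F'_+(b)/q,\qquad b^*:=\inf\{b\in\R:\rho(b)\ge\beta\}\in[-\infty,\infty],
\end{equation}
with $\inf\emptyset=\infty$. If $b^*$ is finite, it minimizes $F(b)-q\beta b$.

\begin{remark}\label{rem:rho}
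If $f$ is convex, monotone convergence of difference quotients and Theorem \ref{thm:law}(4) give
\[
\rho(b)=\frac1q\E[f'_+(b+W)]=\E_b\Big[\int_0^\infty e^{-qt}f'_+(U^b_t)\diff t\Big].
\]
So $b^*$ agrees with the threshold of \cite{NPY} in their setting. Moreover, $q\rho(\pm\infty)=f'_+(\pm\infty)$.
\end{remark}

\subsection{The cost of a refraction strategy}

For $0<\eps\le1$, let $\eta_\eps$ be a smooth probability density supported in $[-\eps,\eps]$, and write $g_\eps:=g*\eta_\eps$. Fix $\chi\in C_c^\infty$ with $\chi=1$ near $0$, and put $f_{\eps,n}(y):=f_\eps(y)\chi(y/n)$. For $j=0,1,2$ we have $|f_{\eps,n}^{(j)}(y)|\le C\sup_{|z|\le1}|f(y+z)|$, where $C$ depends on $\eps$ but not on $n$. By \eqref{dom} and dominated convergence,
\begin{equation}\label{approx}
|f_{\eps,n}|+|(\cT f_{\eps,n})^{(j)}|\le C\Lambda_1,\qquad(\cT f_{\eps,n})^{(j)}\xrightarrow{n\to\infty}F_\eps^{(j)}\ \text{ pointwise},\qquad j=0,1,2.
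\end{equation}
Let $\kappa:=\int_0^\infty k(z)\diff z=\frac\alpha q\bP(Z>0)$.

\begin{lemma}\label{lem:vb}
If $F$ is convex, then for all $b,x\in\R$,
\begin{equation}\label{vb}
v_b(x)=\frac{F(x)}q+\beta\kappa-\int_b^x(\rho(y)-\beta)k(y-x)\diff y.
\end{equation}
The function $v_b$ is continuous, and $|v_b|\le C\Lambda_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:path}, the refracted paths started from $x$ and from $b$ stay within distance $|x-b|$. Theorem \ref{thm:law}(4) and \eqref{dom} therefore give
\[
\E_x\Big[\sup_{|z|\le1}\omega(U^b_\ee+z)\Big]\le\Lambda_{1+|x-b|}(b)<\infty.
\]
We may thus take $g=f_{\eps,n}$ in \eqref{resolvent}, let $n\to\infty$, and then let $\eps\downarrow0$. Since $F_\eps'\to q\rho$ a.e.\ and boundedly on compact sets,
\[
J_b(x)=\frac{F(x)}q-\int_b^x\rho(y)k(y-x)\diff y.
\]
By Theorem \ref{thm:law}(1), $u_b(x)=\kappa+\int_b^xk(y-x)\diff y$. This proves \eqref{vb}. Continuity follows because translations are continuous in $L^1$.

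Finally, $k\le1$, $\int k=\alpha/q$, and $\rho$ changes sign at most once. Hence the integral in \eqref{vb} is at most $(4\max|F|+|\beta|\alpha)/q$ in absolute value, where the maximum is over the interval between $b$ and $x$. This maximum is at most $\Lambda_0(x)+\Lambda_0(b)$, and $\Lambda_0\ge1$.
\end{proof}

\subsection{Verification lemma}

The next lemma needs no differentiability of $v_b$. It also bounds from below the loss incurred by any other strategy.

\begin{lemma}\label{lem:verification}
Suppose that $F$ is convex and that $b\in\R$ minimizes $F(y)-q\beta y$. Put $A:=(\rho-\beta)^+$, $B:=(\beta-\rho)^+$ and
\[
D_+(y):=\E\big[A((y+I_Y)-)\big],\qquad D_-(y):=\E[B(y+S_X)],
\]
where $A(\cdot\,-)$ is the left limit. Then, for all $\pi\in\cA$ and $x\in\R$,
\begin{equation}\label{regret}
v_\pi(x)\ge v_b(x)+\E_x\Big[\int_0^\infty e^{-qt}\big((\alpha-l^\pi_t)D_+(U^\pi_t)+l^\pi_tD_-(U^\pi_t)\big)\diff t\Big]\ge v_b(x).
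\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v_\pi(x)<\infty$, and we drop the superscript $\pi$. The function $A$ is non-decreasing and vanishes on $(-\infty,b)$. The function $B$ is non-increasing, right-continuous, and vanishes on $[b,\infty)$. Formula \eqref{vb} reads
\begin{equation}\label{vbK}
v_b=F/q+\beta\kappa-K_-A-K_+B.
\end{equation}

\emph{Step 1: bounded smooth data.} Let $g,G_+,G_-\in C_b^\infty$ satisfy $G_+-G_-=(\cT g)'/q-\beta$. Define
\begin{equation}\label{triple}
\begin{gathered}
V:=\cT g/q+\beta\kappa-K_-G_+-K_+G_-,\\
w_+:=G_+-K_-G_+',\qquad w_-:=G_-+K_+G_-'.
\end{gathered}
\end{equation}
These functions belong to $C_b^\infty$, and $V'=\beta+w_+-w_-$. Eliminating $G_-$ and using \eqref{operators}, we get
\[
V=\frac1q\big(\cT g+K_+(\cT g)'\big)-(K_++K_-)G_+=\frac1q\cP(g-\alpha w_+).
\]
Since $\cP/q$ is the $q$-resolvent of $X$, it follows that $(\cL-q)V=\alpha w_+-g$. Now \eqref{dynkin} gives
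\begin{multline}\label{identity}
\E_x\Big[\int_0^Te^{-qt}(g(U_t)+\beta l_t)\diff t+e^{-qT}V(U_T)\Big]\\
=V(x)+\E_x\Big[\int_0^Te^{-qt}\big((\alpha-l_t)w_+(U_t)+l_tw_-(U_t)\big)\diff t\Big].
\end{multline}

\emph{Step 2: mollified data.} We claim that \eqref{identity} also holds for $(g,G_+,G_-)=(f_\eps,A_\eps,B_\eps)$. Note that $A_\eps-B_\eps=F_\eps'/q-\beta$. Choose a smooth $\theta:\R\to[0,1]$ that equals $0$ on $(-\infty,b-1]$ and $1$ on $[b+1,\infty)$. Put
\[
d_n:=\big((\cT f_{\eps,n})'-F_\eps'\big)/q,\qquad G_{+,n}:=A_\eps+\theta d_n,\qquad G_{-,n}:=B_\eps-(1-\theta)d_n.
\]
Then $G_{+,n}-G_{-,n}=(\cT f_{\eps,n})'/q-\beta\in C_b^\infty$. Moreover, $G_{+,n}=0$ on $(-\infty,b-1]$ and $G_{-,n}=0$ on $[b+1,\infty)$. Hence $G_{\pm,n}\in C_b^\infty$, and Step 1 applies to $(f_{\eps,n},G_{+,n},G_{-,n})$. By \eqref{approx}, we also have $|G_{\pm,n}|+|G'_{\pm,n}|\le C\Lambda_1$ uniformly in $n$.

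The values $K_-G_{+,n}(y)$ and $K_-G_{+,n}'(y)$ involve only arguments in $[b-1,y]$. On that interval, $\Lambda_1\le\Lambda_1^+(y)+\Lambda_1^-(b-1)\le C\Lambda_1(y)$. The same reasoning applies to $K_+$ and $G_{-,n}$. So the functions \eqref{triple} for the $n$th triple are bounded by $C\Lambda_1$, and they converge pointwise to those for $(f_\eps,A_\eps,B_\eps)$. The claim follows from Lemma \ref{lem:Lambda} and dominated convergence.

\emph{Step 3: positivity.} For the mollified data we have $A_\eps'\ge0\ge B_\eps'$, so \eqref{kbound} yields
\begin{align*}
w_+(y)&=\int_{-\infty}^0(1-k(z))A_\eps'(y+z)\diff z\ge\int_{-\infty}^0\bP(I_Y>z)A_\eps'(y+z)\diff z=\E[A_\eps(y+I_Y)],\\
w_-(y)&=\int_0^\infty(1-k(z))|B_\eps'(y+z)|\diff z\ge\int_0^\infty\bP(S_X<z)|B_\eps'(y+z)|\diff z=\E[B_\eps(y+S_X)].
\end{align*}
Thus $w_\pm\ge0$. Since $A_\eps\ge A(\cdot-\eps)$ and $B_\eps\ge B(\cdot+\eps)$, we also get $\liminf_{\eps\downarrow0}w_\pm\ge D_\pm$.

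\emph{Step 4: passage to the limit.} By \eqref{vbK}, the function $V$ for the mollified data is $v_b*\eta_\eps$. By Lemma \ref{lem:vb}, it converges pointwise to $v_b$ and is bounded by $C\Lambda_1$ uniformly in $\eps$. Likewise $f_\eps\to f$ and $|f_\eps|\le\Lambda_1$. Let $\eps\downarrow0$ in \eqref{identity}, using dominated convergence on the left and Fatou's lemma on the right. Then let $T\to\infty$ along a sequence on which $e^{-qT}\E_x[\Lambda_0(U_T)]\to0$. The terminal term vanishes because $|v_b|\le C\Lambda_0$, and the cost up to time $T$ tends to $v_\pi(x)$ by Lemma \ref{lem:wellposed}(1). This proves \eqref{regret}.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:main}
Let $X$ be any L\'evy process and let Assumption \ref{ass} hold. Suppose that $F$ is convex, as is the case whenever $f$ is convex.
\begin{enumerate}
\item The refraction strategy $\pi^{b^*}$, with $b^*$ as in \eqref{bstar}, is optimal, and $v=v_{b^*}$ is finite.
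\item If $b\in\R$ is any minimizer of $F(y)-q\beta y$, then $\pi^b$ is optimal and
\[
v(x)=\frac{F(x)}q+\frac{\alpha\beta}q\bP(Z>0)-\int_b^x(\rho(y)-\beta)k(y-x)\diff y,\qquad x\in\R.
\]
\item If there is exactly one such minimizer $b$, and $v_\pi(x)=v(x)$ for some $\pi$ and $x$, then $L^\pi=L^b$ $\bP_x$-a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Lemmas \ref{lem:vb} and \ref{lem:verification}. It gives (1) when $b^*$ is finite.

For infinite $b^*$, we apply (2) with the unit cost $\rho(b)$ in place of $\beta$. This gives
\begin{equation}\label{eachb}
J_b+\rho(b)u_b\le J_\pi+\rho(b)u_\pi,\qquad b\in\R,\ \pi\in\cA.
\end{equation}
Suppose that $b^*=+\infty$, so that $\rho<\beta$. Then $v_\pi\ge J_b+\rho(b)u_b$. As $b\to\infty$, $\rho(b)$ stays bounded, $u_b\to0$, and $U^b_\ee\to X_\ee$. For $b\ge0$ we have $|f(U^b_\ee)|\le\omega_+(X_\ee)+\omega_-(U^0_\ee)$. The second term is integrable because $v_0$ is finite. The first is integrable under (I). Under (C), Remark \ref{rem:rho} gives $f'_+(\infty)\le q\beta$, so $\omega_+$ is Lipschitz, and the first term is integrable because $X_\ee-Y_\ee=\alpha\ee$. Hence $J_b\to J_{+\infty}=v_{+\infty}$, which is finite, and $v_\pi\ge v_{+\infty}$.

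Suppose that $b^*=-\infty$, so that $\rho\ge\beta$. From \eqref{eachb} and $u_\pi\le\alpha/q$,
\[
v_\pi\ge J_b+\beta\alpha/q-\rho(b)(\alpha/q-u_b).
\]
By the symmetric argument, the right side tends to the finite function $v_{-\infty}$ as $b\to-\infty$. This proves (1).

In the situation of (3), $A>0$ on $(b,\infty)$ and $B>0$ on $(-\infty,b)$. By \eqref{WH}, $\log\E[e^{-sS_X}]=o(s)$ as $s\to\infty$, so $0$ lies in the support of $S_X$. The same holds for $I_Y$. Hence $D_+>0$ on $(b,\infty)$ and $D_->0$ on $(-\infty,b)$. If $v_\pi(x)=v_b(x)$, then \eqref{regret} shows that $L^\pi$ satisfies \eqref{inclusion} $\bP_x$-a.s. Lemma \ref{lem:path} gives $L^\pi=L^b$.
\end{proof}

If refraction is to be optimal for all unit costs, the convexity of $F$ is also necessary. The proof is given in Section \ref{sec:converse}.

\begin{theorem}\label{thm:converse}
Let $X$ be any L\'evy process and let Assumption \ref{ass} hold. The following are equivalent.
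\begin{enumerate}
\item For every $\beta\in\R$, there is $b\in[-\infty,\infty]$ such that $\pi^b$ is optimal.
\item The function $y\mapsto\E[f(y+S_Y+I_X)]$ is convex.
\end{enumerate}
\end{theorem}

\subsection{Examples}

\begin{example}[Explicit thresholds]
Let $f(y)=c_1y^++c_2(-y)^+$ with $c_1,c_2>0$ and $-c_2<q\beta<c_1$, and assume only that $\E[|X_1|]<\infty$. Then $q\rho(b)=(c_1+c_2)\bP(-W\le b)-c_2$. So $b^*$ is the quantile of $-W$ of order $(c_2+q\beta)/(c_1+c_2)$. This covers stable processes of index in $(1,2)$.

If $f(y)=y^2$ and $\E[X_1^2]<\infty$, then $b^*=q\beta/2-\E[W]$. By \eqref{WH},
\[
b^*=\frac{q\beta}2-\int_0^\infty\frac{e^{-qt}}t\,\E\big[(X_t-\alpha t)^+-(-X_t)^+\big]\diff t.
\]
\end{example}

\begin{example}[A non-convex cost]\label{ex:nonconvex}
Let $f(y)=y^2+c\cos(\lambda y)$ with $c,\lambda>0$, and let $\E[X_1^2]<\infty$. Then $F''(y)=2-c\lambda^2\operatorname{Re}\E[e^{i\lambda(y+W)}]$. Hence refraction is optimal for every $\beta$ if and only if
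\[
c\lambda^2\,|\phi_Y^+(\lambda)\phi_X^-(\lambda)|\le2.
\]
For standard Brownian motion, $S_Y$ and $-I_X$ are exponential with rates $r_1=\alpha+\sqrt{\alpha^2+2q}$ and $r_2=\sqrt{2q}$. If $c\le2/(r_1r_2)$, the condition then holds for every $\lambda$, although the number of local minima of $f$ tends to infinity with $\lambda$.
\end{example}

\begin{example}[Failure of the smoothness hypothesis]\label{ex:notC2}
Let $q=1$, and let $X$ be the symmetric pure jump process with L\'evy measure $z^{-2}1_{\{|z|<2\}}\diff z$. Let $f$ be a second primitive of the locally integrable function that equals $1/(|y|\log^2|y|)$ for $0<|y|<1/2$ and $1$ elsewhere. Then (a)--(c) of the introduction hold. Since $\rho(\pm\infty)=\pm\infty$, we can choose $\beta$ so that $2<b^*<\infty$.

Work under $\bP$, and let $\tau$ be the exit time of $X$ from $(-1,1)$. For $0<h<1$, the optimal refraction controls of $X+h$ and $X-h$ vanish before $\tau$. Their average is a strategy for $X$. By the convexity of $f$,
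\[
v(h)+v(-h)-2v(0)\ge\E\Big[\int_0^\tau e^{-t}\big(f(X_t+h)+f(X_t-h)-2f(X_t)\big)\diff t\Big].
\]
The Cauchy process with L\'evy measure $z^{-2}\diff z$ is obtained from $X$ by adding, at rate $1$, jumps that always leave $(-1,1)$. So $\E[\int_0^\tau e^{-t}1_{\{X_t\in\diff y\}}\diff t]$ is its Green measure for this interval. The density of that measure is a positive multiple of $\log((1+\sqrt{1-y^2})/|y|)$; see \cite{BGR}. Fatou's lemma gives, for some $c>0$,
\[
\liminf_{h\downarrow0}\frac{v(h)+v(-h)-2v(0)}{h^2}\ge c\int_0^{1/2}\frac{\diff y}{y\log(1/y)}=\infty.
\]
Thus $v=v_{b^*}$ is not of class $C^2$. So \cite[Assumption 4.1]{NPY} fails, although $\pi^{b^*}$ is optimal.
\end{example}

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

From the preceding sections we use only \eqref{dynkin}, Lemma \ref{lem:path} and \eqref{WH}. By translation we may take $b=0$. For a finite measure or an integrable function $m$, we write $\widehat m(\lambda):=\int e^{i\lambda y}m(\diff y)$.

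\subsection{Analytic preliminaries}

Let $H_\pm:=\{\lambda\in\mathbb C:\pm\operatorname{Im}\lambda\ge0\}$. Let $\mathcal H_\pm$ be the algebra of functions that are continuous and of polynomial growth on $H_\pm$ and holomorphic in its interior. We shall use the following principle twice:
\begin{equation}\label{liouville}
\begin{gathered}
\text{if $p_\pm\in\mathcal H_\pm$ agree on $\R$ and $p_+$ is bounded on $i[0,\infty)$,}\\
\text{then $p_+$ and $p_-$ equal the same constant.}
\end{gathered}
\end{equation}
Indeed, by Morera's theorem the two functions form an entire function. It is a polynomial by Liouville's theorem, and a polynomial that is bounded on a ray is constant.

For $\xi\in\{X,Y\}$, clearly $\phi_\xi^\pm\in\mathcal H_\pm$. We claim that also $1/\phi^\pm_\xi\in\mathcal H_\pm$. On $H_+$, the exponent of $\phi^+_\xi$ in \eqref{WH} is bounded in modulus by $\int_{y>0}(2\wedge|\lambda|y)N_\xi(\diff y)=o(|\lambda|)$. On $\R$, we have $|1/\phi^+_\xi|\le|1/\phi_\xi|\le C(1+\lambda^2)$. So $(\lambda+i)^{-2}/\phi_\xi^+(\lambda)$ is bounded on $\R$ and of exponential type zero on $H_+$. By the Phragm\'en--Lindel\"of theorem it is bounded on $H_+$. The proof for $\phi^-_\xi$ is the same.

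Since $1/\phi_X=1+\Psi/q$, we have
\begin{equation}\label{difference}
\frac1{\phi_Y(\lambda)}-\frac1{\phi_X(\lambda)}=\frac{i\alpha\lambda}q,\qquad\lambda\in\R.
\end{equation}
Define
\[
Q_+:=\phi_X^+/\phi_Y^+\in\mathcal H_+,\qquad Q_-:=\phi_Y^-/\phi_X^-\in\mathcal H_-.
\]
Because $Y\le X$, we have $0<Q_\pm(\pm is)\le1$ for $s\ge0$.

Finally, $Z$ is infinitely divisible, and its L\'evy measure has total mass
\[
\int_0^\infty t^{-1}e^{-qt}\big(\bP(X_t>0)+\bP(X_t<\alpha t)\big)\diff t\ge\int_0^\infty t^{-1}e^{-qt}\diff t=\infty.
\]
Hence $Z$ has no atoms \cite[Theorem 27.4]{Sato}.

\subsection{Proof of (1) and (2)}

Fix $x\in\R$, and split the law of $U^0_\ee$ into
\[
m_+(\diff y):=\E_x[l^0_\ee/\alpha;\,U^0_\ee\in\diff y],\qquad m_-(\diff y):=\E_x[1-l^0_\ee/\alpha;\,U^0_\ee\in\diff y].
\]
By \eqref{inclusion}, these measures are carried by $[0,\infty)$ and $(-\infty,0]$, respectively. So $\widehat m_\pm\in\mathcal H_\pm$. Take $g(y)=e^{i\lambda y}$ in \eqref{dynkin} and let $T\to\infty$. This gives
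\begin{equation}\label{fourier}
\frac{\widehat m_++\widehat m_-}{\phi_X}+\frac{i\alpha\lambda}q\,\widehat m_+=e^{i\lambda x},\qquad\lambda\in\R.
\end{equation}
By \eqref{difference}, the left side is $\widehat m_+/\phi_Y+\widehat m_-/\phi_X$. Multiplying by $\phi_X^+\phi_Y^-=\E[e^{i\lambda Z}]$ and rearranging, we obtain
\[
\widehat m_+Q_+-\E[e^{i\lambda(x+Z)};x+Z>0]=\E[e^{i\lambda(x+Z)};x+Z<0]-\widehat m_-Q_-.
\]
By \eqref{liouville}, both sides extend to the same constant. On the left, take $\lambda=is$ and let $s\to\infty$. The first term is non-negative and the second tends to $0$, so the constant is non-negative. Taking $\lambda=-is$ on the right shows in the same way that it is non-positive. Therefore
\begin{equation}\label{mplus}
\widehat m_+(\lambda)Q_+(\lambda)=\E[e^{i\lambda(x+Z)};x+Z>0].
\end{equation}
Since $u_0(x)=\frac\alpha q\widehat m_+(0)$, setting $\lambda=0$ proves (1).

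Now let $z\in\R$ and $\eps>0$. Under $\bP$, let $L$ and $\widetilde L$ be the controls of Lemma \ref{lem:path} for the paths $X-z$ and $X-z+\eps$. Then $0\le\widetilde L_\ee-L_\ee\le\eps$. Both $L_\ee$ and $\widetilde L_\ee$ equal $0$ if $\sup_{t\le\ee}X_t<z-\eps$, and both equal $\alpha\ee$ if $\inf_{t\le\ee}Y_t>z$. By (1),
\[
\frac\alpha q\bP(z-\eps<Z\le z)=\E[\widetilde L_\ee-L_\ee]\le\eps\min\{\bP(S_X\ge z-\eps),\,\bP(I_Y\le z)\}.
\]
So the distribution function of $Z$ is Lipschitz. Letting $\eps\downarrow0$ gives \eqref{kbound} at every point of differentiability, and we set $k=0$ elsewhere. This proves (2).

\subsection{Proof of (3) and (4)}

Let $k_\pm(z):=k(z)1_{\{\pm z>0\}}$. Since $\widehat k=\frac\alpha q\phi_X^+\phi_Y^-$, equation \eqref{difference} gives $i\lambda\widehat k=Q_+-Q_-$. In other words,
\[
Q_+-i\lambda\widehat k_+=Q_-+i\lambda\widehat k_-\qquad\text{on }\R.
\]
The left side is bounded on $i[0,\infty)$ because $0\le k\le1$, and it equals $1$ at the origin. By \eqref{liouville}, $Q_+=1+i\lambda\widehat k_+$ and $Q_-=1-i\lambda\widehat k_-$. Write $\phi_W:=\phi_Y^+\phi_X^-$ for the characteristic function of $W$. Then
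\begin{equation}\label{symbols}
\phi_X=\phi_WQ_+=\phi_W(1+i\lambda\widehat k_+),\qquad\widehat k=\frac\alpha q\phi_XQ_-=\frac\alpha q\phi_X(1-i\lambda\widehat k_-).
\end{equation}
These are the identities \eqref{operators} for $g(y)=e^{i\lambda y}$. Next, by \eqref{fourier}, \eqref{mplus} and \eqref{symbols},
\begin{align*}
\E_x[e^{i\lambda U^0_\ee}]
&=e^{i\lambda x}\phi_X-\frac{i\alpha\lambda}q\phi_WQ_+\widehat m_+\\
&=\phi_W\Big(e^{i\lambda x}+\int_x^\infty i\lambda e^{i\lambda y}k(y-x)\diff y-\int_0^\infty i\lambda e^{i\lambda y}k(y-x)\diff y\Big).
\end{align*}
This is \eqref{resolvent} for $g(y)=e^{i\lambda y}$. By Fourier inversion, \eqref{operators} and \eqref{resolvent} hold for $g\in C_c^\infty$. They extend to $g\in C_b^\infty$ by a smooth cut-off and bounded convergence. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Theorem \ref{thm:main} shows that (2) implies (1). Assume (1). Under (C) there is nothing to prove, so we assume (I). Then, for every $\pi\in\cA$,
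\[
|J_\pi(x)|\le M(x):=\frac1q\E_x[\omega_+(X_\ee)+\omega_-(Y_\ee)],
\]
and $M$ is locally bounded. By dominated convergence, $J_b(x)$ and $u_b(x)$ are continuous in $b\in[-\infty,\infty]$ for fixed $x$, and in $x$ for fixed $b$.

Let $\Gamma(\beta)\subset[-\infty,\infty]$ be the non-empty set of optimal thresholds for the unit cost $\beta$. The graph of $\Gamma$ is closed in $\R\times[-\infty,\infty]$. Suppose that $\beta<\beta'$, $b\in\Gamma(\beta)$ and $b'\in\Gamma(\beta')$. Adding the two optimality inequalities gives $u_{b'}\le u_b$ on $\R$, so $b\le b'$ by Theorem \ref{thm:law}(1). Thus $\Gamma$ is monotone.

\medskip
\emph{Step 1: each $\Gamma(\beta)$ is an interval.} Let $b_1<b<b_2$ with $b_1,b_2\in\Gamma(\beta)$. For $h>0$, define a strategy $\pi_h$ as follows. On $[jh,(j+1)h)$ it refracts at $b_1$ if the state at time $jh$ exceeds $b$, and at $b_2$ otherwise. Since $v=v_{b_1}=v_{b_2}$, the Markov property gives
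\[
v(y)=\E_y\Big[\int_0^he^{-qt}\big(f(U^{b_i}_t)+\beta l^{b_i}_t\big)\diff t+e^{-qh}v(U^{b_i}_h)\Big],\qquad y\in\R,\ i=1,2.
\]
We iterate this identity along $\pi_h$. The remainder vanishes in the limit, because $|v|\le M+|\beta|\alpha/q$ and
\[
e^{-qT}\E_x[M(U^{\pi_h}_T)]\le\E_x\Big[\int_T^\infty e^{-qt}\big(\omega_+(X_t)+\omega_-(Y_t)\big)\diff t\Big]\xrightarrow{T\to\infty}0.
\]
Hence $v_{\pi_h}=v$.

Fix a path, and let $L$ be a locally uniform limit of $L^{\pi_h}$ along a sequence $h\downarrow0$. Suppose that $X$ is continuous at $t>0$ and $X_t-L_t>b$. For small $h$ in the sequence, $U^{\pi_h}>b$ on a fixed neighborhood of $t$. On a smaller neighborhood, the threshold in use is therefore $b_1$ and the rate is $\alpha$. Similarly, the rate is $0$ near $t$ if $X_t-L_t<b$. So $L$ satisfies \eqref{inclusion}, and $L=L^b$. Since the $L^{\pi_h}$ are $\alpha$-Lipschitz, it follows that $L^{\pi_h}\to L^b$. Dominated convergence gives $v_b=v$.

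\medskip
\emph{Step 2: every $b\in\R$ is optimal for some unit cost.} Choose $x$ with $0<u_b(x)<\alpha/q$. Consider
\[
E_-:=\{\beta:\Gamma(\beta)\cap[-\infty,b]\ne\emptyset\},\qquad E_+:=\{\beta:\Gamma(\beta)\cap[b,\infty]\ne\emptyset\}.
\]
These sets are closed and cover $\R$. If $\beta\in E_-$ is positive, comparison with $\pi^{+\infty}$ gives $\beta u_b(x)\le2M(x)$. If $\beta\in E_+$ is negative, comparison with $\pi^{-\infty}$ gives $|\beta|(\alpha/q-u_b(x))\le2M(x)$. So neither set is all of $\R$. By connectedness they have a common point $r(b)$, and $b\in\Gamma(r(b))$ by Step 1. The function $r$ is non-decreasing because $\Gamma$ is monotone.

\medskip
\emph{Step 3: $F'=qr$.} For real $b<b'$, optimality gives
\[
r(b)(u_b-u_{b'})\le J_{b'}-J_b\le r(b')(u_b-u_{b'}),
\]
and $u_b(x)-u_{b'}(x)=\int_b^{b'}k(y-x)\diff y$. Summing over partitions whose mesh tends to zero, we get
\begin{equation}\label{envelope}
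J_{b'}(x)-J_b(x)=\int_b^{b'}r(y)k(y-x)\diff y.
\end{equation}
Let $\eta\in C_c^\infty$ and $\psi:=\eta*k$. For $g\in C_c^\infty$, formula \eqref{resolvent} and integration by parts give
\[
\int_\R\eta(x)\,\E_x[g(U^{b'}_\ee)-g(U^b_\ee)]\diff x=\big[\psi\,\cT g\big]_b^{b'}-\int_b^{b'}\psi'(y)\,\cT g(y)\diff y.
\]
Let $g$ tend pointwise to $f$ with $|g|\le\omega$. By dominated convergence and \eqref{envelope},
\[
\big[\psi F\big]_b^{b'}=\int_b^{b'}\big(\psi'(y)F(y)+q\,r(y)\psi(y)\big)\diff y.
\]
Given any point, $\eta$ can be chosen so that $\psi>0$ near it. Hence $F$ is locally absolutely continuous and $F'=qr$ a.e. Since $r$ is non-decreasing, $F$ is convex. \qed

\appendix
\section{Proofs of Lemmas \ref{lem:wellposed} and \ref{lem:Lambda}}\label{app}

We start with two observations. First, on each of $[0,\infty)$ and $(-\infty,0]$, a convex $f$ is either bounded below, or monotone and Lipschitz. Also $f(z)\le f(0)\vee f(y)$ for $z$ between $0$ and $y$. Therefore
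\begin{equation}\label{omegaconvex}
\omega\le C+|f|\qquad\text{if $f$ is convex}.
\end{equation}
In particular, both (C) and (I) imply
\begin{equation}\label{basic}
\E[\omega_+(Y_\ee)+\omega_-(X_\ee)]<\infty.
\end{equation}

Second, if $\bP(S_Y>0)>0$, then for each $c\ge0$ there is $C$ such that
\begin{equation}\label{shift}
\Lambda_c^+(y)\le C\,\E[\omega_+(y+Y_\ee)],\qquad y\in\R.
\end{equation}
To see this, choose $a\ge0$ with $\bP(I_Y\ge-a)\ge1/2$, and let $\tau$ be the first passage time of $Y$ above $a+c$. We have $\bP(Y_t>0)>0$ for some $t$, so $\bP(\tau<\ee)>0$. By \eqref{WH} and the strong Markov property at $\tau$,
\[
\E[\omega_+(y+Y_\ee)]\ge\tfrac12\E[\omega_+(y-a+S_Y)]\ge\tfrac12\bP(\tau<\ee)\,\E[\omega_+(y+c+S_Y)].
\]
In the same way, $\Lambda^-_c(y)\le C\,\E[\omega_-(y+X_\ee)]$ if $\bP(I_X<0)>0$.

\begin{proof}[Proof of Lemma \ref{lem:wellposed}]
(1) Under (I), $\omega(U^\pi_\ee)\le\omega_+(X_\ee)+\omega_-(Y_\ee)$ is integrable. Assume (C). If $f$ is unbounded below on $[0,\infty)$, then it is Lipschitz there, and
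\[
\E_x[|f(U^\pi_\ee\vee0)|]\le\E[|f(Y_\ee\vee0)|]+C(|x|+\alpha/q)<\infty.
\]
The other half-line is treated symmetrically. So the negative part of $f(U^\pi_\ee)$ is integrable, and \eqref{omegaconvex} gives the remaining assertion.

(2) By \eqref{omegaconvex} and $U^\pi\ge Y$, we have $\E[\omega_+(x+Y_\ee)]<\infty$. If $S_Y=0$ a.s., then $\omega_+(Y_\ee)=\omega(0)$ under $\bP$. Otherwise, \eqref{shift} gives $\E[\omega_+(Y_\ee)]\le\Lambda^+_{|x|}(x)<\infty$. By symmetry, $\E[\omega_-(X_\ee)]<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Lambda}]
If $\bP(S_Y>0)>0$, then $\Lambda^+_c(y)\le\Lambda^+_{c+|y|}(0)<\infty$ by \eqref{basic} and \eqref{shift}. Otherwise $\Lambda_c^+=\omega_+(\cdot+c)$. So $\Lambda^+_c$ is finite, and so is $\Lambda^-_c$ by symmetry.

Let $v_\pi(x)<\infty$, so that $\E_x[\omega(U^\pi_\ee)]<\infty$. Suppose first that $\bP(S_Y>0)>0$. Since $U^\pi_{t+s}\ge U^\pi_t+Y_{t+s}-Y_t$, inequality \eqref{shift} and the independence of increments give
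\[
e^{-qt}\E_x[\Lambda^+_c(U^\pi_t)]\le C\,\E_x\Big[\int_t^\infty e^{-qs}\omega_+(U^\pi_s)\diff s\Big].
\]
The right side is bounded and tends to $0$ as $t\to\infty$.

Suppose next that $S_Y=0$ a.s. Then $U^\pi_t\le x+\alpha t$, which gives the bound on $[0,T]$. Moreover $\Lambda_0^+=\omega_+$, so $t\mapsto e^{-qt}\E_x[\Lambda^+_0(U^\pi_t)]$ is integrable on $[0,\infty)$.

The same alternative holds for $\Lambda_c^-$, using $U^\pi_{t+s}\le U^\pi_t+X_{t+s}-X_t$. Thus $e^{-qt}\E_x[\Lambda_0(U^\pi_t)]$ is the sum of a function that tends to $0$ and a non-negative integrable function. Its lower limit is therefore $0$.
\end{proof}

\end{document}
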